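\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Cones and Convexity in the Thermal Insulation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the thermal insulation problem of Caffarelli and Kriventsov has no singular minimizing cones in three dimensions. Consequently, a free boundary in $\R^3$ which is close to any cone at one scale is smooth near the vertex. The proof rests on a sharp inequality: the complement of a smooth convex subset of the sphere has first nonzero Neumann eigenvalue greater than $3/4$. We also show that the optimal insulator of a smooth convex body in the plane need not be convex.
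\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded open set, and let $h,C_0>0$. The thermal insulation problem asks for an open set $A\supset\Omega$ and a function $u$, equal to $1$ on $\Omega$, which minimize
\begin{equation}\label{eq:F}
F(A,u)=\int_A|\n u|^2+h\int_{\p A}u^2\,d\cH^{n-1}+C_0|A|.
\end{equation}
Here $u$ is the temperature, $A\setminus\Omega$ is filled with insulator, and heat is lost through $\p A$ according to the Robin condition $u_\nu+hu=0$.

Minimizers were constructed by Bucur and Luckhaus \cite{BL} and by Caffarelli and Kriventsov \cite{CK}. Kriventsov \cite{K} proved that wherever the free boundary $K=\p A$ is close to a hyperplane, it is a union of two $C^{1,\alpha}$ graphs, which may coincide. Points where $K$ has this form are called \emph{smooth}. Labourie and Milakis \cite{LM} showed that the remaining points of $K\setminus\bar\Omega$ form a set of dimension less than $n-1$.

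To go further one must understand the blow-up limits, which we call global minimizers (see Section \ref{sec:tools}). In \cite{CK} they are classified for $n\le7$ when the temperature is locally constant or the insulator is disconnected. The remaining case couples the surface to a nonconstant harmonic function. It is observed in \cite{CK} that this case admits singular stationary cones in dimensions higher than two, so that even Lipschitz free boundaries might be singular. Our main result excludes singular minimizing cones in the physical dimension.

\begin{theorem}\label{thm:cone}
Let $(K,u)$ be a global minimizer in $\R^3$. If $K$ is a cone, then $K$ is a plane.
\end{theorem}

Nothing is assumed about the regularity or the topology of the cone, or about the homogeneity of $u$. This is the counterpart, for the Robin condition, of the theorem of Caffarelli, Jerison and Kenig \cite{CJK} on the one-phase problem. It allows the hyperplane in Kriventsov's theorem to be replaced by an arbitrary cone.

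\begin{theorem}\label{thm:eps}
Let $n\ge3$ and $\delta>0$. There is $\varepsilon=\varepsilon(n,\delta,h,C_0)>0$ with the following property. Let $u$ be a local minimizer in $B_r$, $r\le1$, with values in $\{0\}\cup[\delta,1]$, and let $0\in K$. Suppose that
\[
\sup_{x\in K\cap B_r}d(x,\Gamma)+\sup_{x\in\Gamma\cap B_r}d(x,K)\le\varepsilon r
\]
for some closed cone $\Gamma$ with vertex $0$ which is invariant under translation along a subspace of dimension $n-3$. Then $0$ is a smooth point.
\end{theorem}

For $n=3$ the invariance assumption is void, so a point is smooth as soon as one blow-up of $K$ at that point is a cone. For example, subanalytic free boundaries in $\R^3$ have no singular points. A Lipschitz graph is smooth at every point where its one-sided directional derivatives exist.

The proof has two parts. The first shows that the complement of the insulator meets the unit sphere in a connected set, by translating one piece of it relative to the rest. This adapts the idea of Deangelis' proof of the Mumford--Shah conjecture \cite{D} (see also \cite{O}), in which the second variations along two perpendicular translations of a compact piece are added and compared with a Hodge decomposition. The mechanism recalls Earnshaw's theorem in electrostatics. Our pieces are unbounded and share a vertex. They can still be moved independently with a logarithmic cutoff, as in \cite{SV}, because in $\R^3$ the energy grows quadratically.

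This leaves the case in which the insulator is the exterior of a single convex cone. The natural homogeneity of $u$ is $1/2$, which corresponds to the eigenvalue $3/4$ on the sphere. The second part of the proof shows that this eigenvalue does not occur. A subset of $\Sp$ is called convex if the cone over it is convex.

\begin{theorem}\label{thm:eig}
Let $C\subsetneq\Sp$ be a closed convex set with nonempty interior and smooth boundary. Then the first nonzero Neumann eigenvalue of $\Sp\setminus C$ is greater than $3/4$.
\end{theorem}

The constant is sharp. The complement of a lune of angle $w$ has the eigenvalue $\alpha(\alpha+1)$ with $\alpha=\pi/(2\pi-w)$, and one may round the corners and let $w\to0$. The role of the eigenvalue $3/4$ for Mumford--Shah cones was established by Lemenant \cite{L1,L2}, who used it to exclude planar sectors other than the half-plane. For slits the eigenvalue is monotone under inclusion. No such monotonicity is available for obstacles with interior.

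Caffarelli and Kriventsov also suggested that $A$ should be convex, or at least star-shaped, when $\Omega$ is convex. Convexity holds for the Dirichlet condition \cite{HS}, and a ball is optimally insulated by a ball \cite{BNNT}. We show that it fails in general, already in the plane.

\begin{theorem}\label{thm:convex}
Let $n=2$ and $h=2\sqrt{C_0}$. There is a smooth, uniformly convex $\Omega$ such that no minimizer of \eqref{eq:F} has $A$ convex.
\end{theorem}

We do not prove that every free boundary point in $\R^3$ is smooth. No monotonicity formula is known which forces blow-ups to be cones, and Theorem \ref{thm:eps} reduces full regularity to finding one conical blow-up at each point. We also do not decide whether $A$ is star-shaped when $\Omega$ is convex.

Section \ref{sec:tools} states the results we take from \cite{CK,K}. Theorem \ref{thm:eig} is proved in Section \ref{sec:key}, and the translation argument is given in Section \ref{sec:trans}. Section \ref{sec:flat} proves Theorems \ref{thm:cone} and \ref{thm:eps}, and Section \ref{sec:plane} proves Theorem \ref{thm:convex}.

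\section{Notation and Tools}\label{sec:tools}

\subsection{Minimizers}
As in \cite{CK}, a pair $(A,u)$ is identified with $u1_A$, and a \emph{minimizer} minimizes
\[
F(u)=\int|\n u|^2+h\int_{J_u}(\overline u^2+\underline u^2)\,d\cH^{n-1}+C_0|\{u>0\}|
\]
among $u\in SBV(\R^n)$ with $u=1$ on $\Omega$. Here $\overline u,\underline u$ are the traces on the jump set $J_u$. Minimizers exist and take values in $\{0\}\cup[\delta,1]$ for some $\delta>0$. If $K=\bar J_u$, then $A=\{u>0\}\setminus K$ is open and $\p A=K$ \cite[Sections 3--5]{CK}. This is the set $A$ meant in Theorem \ref{thm:convex}. A \emph{local minimizer} in a ball minimizes $F$ under perturbations supported in that ball.

\begin{proposition}[\cite{K}; {\cite[Proposition 6.1]{CK}}]\label{prop:flat}
There are $\varepsilon_0,r_0>0$, depending on $n,\delta,h,C_0$, such that the following holds for local minimizers in $B_\rho(x)$ with $x\in K$ and $\rho\le r_0$. If $K\cap B_\rho(x)$ lies within $\varepsilon_0\rho$ of a hyperplane, then $K\cap B_{\rho/2}(x)$ is the union of two $C^{1,\alpha}$ graphs $g_-\le g_+$. If $u$ vanishes above $g_+$ or below $g_-$, then $g_-=g_+\in C^\infty$.
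\end{proposition}

\subsection{Global Minimizers}
Let $K\ne\emptyset$ be closed and rectifiable. Let $U_1,\dots,U_N$ be components of $\R^n\setminus K$, carrying weights $\mu_i>0$, with $K=\bigcup_{i\geq1}\p U_i$. Let $U_0$ be the union of the other components, on which $u=0$. The blow-up energy is
\[
F_0(K,u;B)=\int_{B\setminus K}|\n u|^2+\sum_{i=1}^N\mu_i\int_{\p U_i\cap B}2\theta_i\,d\cH^{n-1},
\]
where $\theta_i$ is the Lebesgue density of $U_i$. A competitor in a ball $B$ agrees with $(K,u)$ outside $B$ and keeps the sets $U_i\setminus B$ separated from each other. Its $i$-th phase consists of the components which meet $U_i\setminus B$.

A \emph{global minimizer} is what \cite{CK} calls an $\varepsilon$-regular $F_0$ minimizer. It minimizes $F_0$ in every ball, satisfies Proposition \ref{prop:flat} with $r_0=\infty$, and obeys
\begin{equation}\label{eq:bounds}
\begin{gathered}
cr^{n-1}\le\cH^{n-1}(K\cap B_r(x))\le Cr^{n-1},\\
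\int_{B_r(x)}|\n u|^2\le Cr^{n-1},\qquad |U_i\cap B_r(x)|\ge cr^n
\end{gathered}
\end{equation}
for $i\ge1$, $x\in\p U_i$ and $r>0$. In each $U_i$, $u$ is harmonic with zero Neumann data in the weak sense. In particular,
\begin{equation}\label{eq:grad}
|\n u(x)|^2\le C/d(x,K).
\end{equation}
We say that $(K,u)$ is \emph{flat} if $K$ is a hyperplane or a pair of parallel hyperplanes.

\begin{proposition}[\cite{CK}]\label{prop:CK}\
\begin{enumerate}
\item Let $u_k$ be local minimizers in $B_{r_k}$ with values in $\{0\}\cup[\delta,1]$ and $0\in K_k$. If $s_k\to0$ and $r_k/s_k\to\infty$, then a subsequence of $K_k/s_k$ converges, in the local Hausdorff sense, to the set $K$ of a global minimizer. The same holds for blow-ups of a global minimizer.
\item If $n\le7$, a global minimizer with $N\ge2$, or with $u$ locally constant, is flat.
\item If $x$ is on the boundary of two components of $B_r(x)\setminus K$ which lie outside $U_0$, then $N=2$.
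\item Where $K$ is a $C^2$ hypersurface separating $U_0$ from $U_i$, the set $U_0$ is mean convex, with mean curvature $|\n u|^2/\mu_i$.
\item If $n=2$ and $K$ contains an unbounded connected set, then $(K,u)$ is flat.
\end{enumerate}
\end{proposition}

In \cite{CK} these are, in order: Lemmas 6.3 and 7.3; Theorem 8.3; Lemma 8.1; Lemma 7.1; and Lemma 9.1, as applied in the proof of Corollary 9.2. We need two consequences.

\begin{lemma}\label{lem:one}
Let $(K,u)$ be a global minimizer in $\R^3$ which is not flat. Then $N=1$ and $u$ is not constant on $U:=U_1$. Near each smooth point, $K$ is a $C^\infty$ surface separating $U$ from $U_0$. Moreover, $K=\p U=\p U_0$.
\end{lemma}

\begin{proof}
The first claim is Proposition \ref{prop:CK}(2). At a smooth point $x$, apply Proposition \ref{prop:flat} in a ball so small that both graphs pass through $x$. By Proposition \ref{prop:CK}(3), one of the two outer regions lies in $U_0$. Hence the graphs coincide and are $C^\infty$, and the other region lies in $U$ because $K=\p U$. Finally, rectifiability and \eqref{eq:bounds} imply that $K$ has a tangent plane almost everywhere. Smooth points are therefore dense in $K$, and so $K=\p U_0$.
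\end{proof}

\begin{lemma}\label{lem:reduce}
If $(K,u)$ is a global minimizer with $K=K'\times\R$, then $u$ does not depend on $x_n$, and $(K',u)$ is a global minimizer in $\R^{n-1}$.
\end{lemma}

\begin{proof}
Difference quotients of $u$ in $x_n$ solve the same Neumann problem. Repeated use of Caccioppoli's inequality gives $\int_{B_R}|\n\p_n^ku|^2\le C_kR^{n-1-2k}$, so $\n\p_n^ku=0$ for large $k$. Thus $\n u$ is a polynomial on each vertical line. It is bounded there by \eqref{eq:grad}, and hence constant. It follows that $\p_nu$ is constant on each $U_i$, and this constant is zero by \eqref{eq:bounds}.

Given a competitor for $(K',u)$ in a ball $B'$, use it in $B'\times(-T,T)$ and add the lids $\bar B'\times\{\pm T\}$ to the singular set. The cost of the lids is bounded independently of $T$. Dividing by $T$ and letting $T\to\infty$ shows that $(K',u)$ is minimizing. The other properties pass directly to the cross section.
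\end{proof}

\section{The Eigenvalue Estimate}\label{sec:key}

We write points of $\Sp$ as $(\xi\cos\phi,\xi\sin\phi,t)$, where $\xi=\sqrt{1-t^2}$, and set
\[
Q(G;S)=\int_S|\n G|^2-\tfrac34G^2=\iint_S\Big((1-t^2)G_t^2+\frac{G_\phi^2}{1-t^2}-\tfrac34G^2\Big)dt\,d\phi.
\]
We will cut $\Sp\setminus C$ into pieces and bound $Q$ on each by boundary terms, using the classical ground state substitution. For a function $k(t)$, let
\[
\cP[k]=k'+\frac{k^2}{1-t^2}+\frac34.
\]
If $\cP[k]\le j^2/(1-t^2)$, then integrating $(kf^2)'$ and completing the square gives
\begin{equation}\label{eq:ric}
\int_{t_1}^{t_2}(1-t^2)f'^2+\Big(\frac{j^2}{1-t^2}-\frac34\Big)f^2\,dt\ \ge\ kf^2\Big|_{t_1}^{t_2}.
\end{equation}
The inequality is strict if the hypothesis is strict and $f\not\equiv0$. The next lemma contains all the computations we need. It concerns the functions
\[
b=\frac87\,\frac{1-t^2}{1+2t},\qquad \beta=\frac87\,\frac{t\xi}{1+2\xi},\qquad \Lambda=\frac{5+3t}8,\qquad R=\frac t\xi+\frac87t^2.
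\]

\begin{lemma}\label{lem:calc}
For $0<t<1$,
\[
\cP[b]<0,\quad \cP[b+1/R]<0,\quad \cP[-\Lambda]<\frac1{1-t^2},\quad \cP[-t/2]=\frac1{4(1-t^2)},
\]
and
\begin{equation}\label{eq:num}
(\beta+b)\Big(\frac37R+\frac{10}{7(\Lambda+b)}\Big)<1.
\end{equation}
For $-0.68\le t\le0$, the function $k_0=0.75s+0.35s^3$, where $s=t+0.68$, satisfies $\cP[-k_0]\le0$ and $0\le k_0<5/8$.
\end{lemma}

\begin{proof}
Direct computation gives the formula for $\cP[-t/2]$, as well as
\[
\cP[b]=-\frac{116t^2-140t+45}{196(1+2t)^2},\qquad \cP[-\Lambda]=\frac1{1-t^2}-\frac{15(1-t)}{64(1+t)}.
\]
The quadratic has negative discriminant. Next, $\cP[b+1/R]\le\cP[b]$ is equivalent to $R'\ge(1+2bR)/\xi^2$, that is, to
\[
\frac{1-\xi}{\xi^3}+\frac{16}7t\ \ge\ \frac{16t}{7(1+2t)}\,\frac{1-\xi}{\xi}+\frac{16}7\,\frac{t+\frac87t^2}{1+2t}.
\]
This holds term by term.

For \eqref{eq:num}, put $\tau=t+\xi\in[1,\sqrt2]$. Then
\[
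R(\beta+b)=\frac{8t}7\cdot\frac{(4\tau^2+3)(\tau+2)}{7(2\tau^2+2\tau-1)}\le\frac{8t}7,
\]
because the numerator minus the denominator is $(\tau-1)(4\tau^2-2\tau-13)\le0$. Using $1-\xi\ge t^2/2$ and $8t\le(1+2t)^2$, we also have
\[
\tfrac78\cdot3\beta\le t-\frac{t^3}6,\qquad \tfrac78(1+t)b=1-t+\frac{t^2(1-t)}{1+2t}\le1-t+\frac{t+t^2-2t^3}8.
\]
Therefore
\[
\tfrac78\big[(2-t)\Lambda-3\beta-(1+t)b\big]\ge\frac{(4t-3)^2(5t+2)+t^2}{192}>0,
\]
which says that $(\beta+b)/(\Lambda+b)<(2-t)/3$. The left side of \eqref{eq:num} is thus at most $\frac{24}{49}t+\frac{10}{21}(2-t)\le\frac{142}{147}$.

Finally, $\cP[-k_0]\le0$ follows from $(0.75+0.35s^2)^2\le1.05(1-t^2)$. The left side is convex and the right side is concave, so it suffices to check the endpoints. There we have $0.5625<0.564$ and $0.84<1.05$. The maximum of $k_0$ is less than $0.621$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eig}]
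Let $D=\Sp\setminus C$, and suppose that its first nonzero eigenvalue is at most $3/4$. Then $Q(G;D)\le0$ on the plane spanned by the corresponding eigenfunction and the constants. These functions are smooth on $\bar D$ and analytic in $D$. We may impose one linear condition on $G\not\equiv0$ in this plane, and we will show that a suitable choice forces $Q(G;D)>0$.

Let $0\le T<1$ be such that the cap $\{t>T\}$ lies in $D$, and let $c$ be the mean of $G$ on $\{t=T\}$. Expand $G$ in a Fourier series in $\phi$. Apply \eqref{eq:ric} with $k=b$ to the zero mode, and with $k=-\Lambda$ to the other modes, which vanish at the pole. Since $G\not\equiv0$ on the cap,
\begin{equation}\label{eq:cap}
Q(G;\{t>T\})>\Lambda(T)\int_0^{2\pi}(G(T,\phi)-c)^2d\phi-2\pi b(T)c^2.
\end{equation}

Let $\cN=\{\nu\in\Sp:\nu\cdot x\le0\text{ for all }x\in C\}$ be the polar set of $C$, so that $C$ is in turn the polar set of $\cN$. Write its diameter as $\pi-w$. Then $w\in(0,\pi]$ is the angle of the thinnest lune containing $C$.

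\medskip
\emph{Case 1: $w\ge3\pi/5$.} Take the center of the smallest cap containing $\cN$ as the north pole. The boundary of this cap is a circle of Euclidean radius $\rho$, whose center lies in the convex hull of its points of contact with $\cN$. So the north pole belongs to $\cN$. Moreover, as in Jung's theorem, two of the contact points are at distance at least $\sqrt3\rho$, and therefore $\rho\le\frac2{\sqrt3}\sin\frac\pi5<0.68$. By polarity,
\[
\{t\le-0.68\}\subset C\subset\{t\le0\}.
\]
Each meridian meets $D\cap\{t<0\}$ in an interval ending at the equator. Applying \eqref{eq:ric} with $k=-k_0$ on these intervals gives
\[
Q(G;D\cap\{t<0\})\ge-\frac58\int_0^{2\pi}G(0,\phi)^2d\phi.
\]
Choose $G$ with mean zero on the equator. Adding \eqref{eq:cap} with $T=0$ gives $Q(G;D)>0$.

\medskip
\emph{Case 2: $w<3\pi/5$.} Let $\sigma=w/2$. Choose coordinates in which the diameter of $\cN$ is attained at $\nu_\pm=(-\sin\sigma,\pm\cos\sigma,0)$, so that $C\subset\{|\phi|\le\sigma\}$.

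We claim that $x_\pm=(\cos\sigma,\pm\sin\sigma,0)$ belong to $C$. Indeed, $\nu_+$ minimizes $\nu\cdot\nu_-$ on the convex set $\cN$. Hence, for all $\nu\in\cN$,
\[
0\le\nu\cdot\big(\nu_--(\nu_-\cdot\nu_+)\nu_+\big)=-(\sin w)\,\nu\cdot x_+.
\]
So $x_+\in C$, and likewise $x_-\in C$. In particular $C$ contains the equatorial arc joining these points.

Set $I=(\sigma,2\pi-\sigma)$, $I'=(-\sigma,\sigma)$ and $\Theta=2\pi-w$. Let $m(t)$ be the mean of $G(t,\cdot)$ over $I$, and choose $G$ with $m(0)=0$. It suffices to prove that $Q(G;D\cap\{t>0\})>0$, as the same argument applies to the lower half.

Let $T$ be the maximum of $t$ on $C$, attained at longitude $\phi_0$. Since $\p C$ is smooth, it is tangent to the meridian at $x_+$ and avoids the corners of the lune. Thus $0<T<1$. The outer normal to $C$ at the highest point is directed due north and belongs to $\cN$. Its product with $x_\pm$ is $-T\cos(\phi_0\mp\sigma)$, and so
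\begin{equation}\label{eq:angle}
|\phi_0\mp\sigma|\le\pi/2.
\end{equation}
The arc $\{\phi=\phi_0,\ 0\le t\le T\}$ lies in $C$. Up to a null set, $D\cap\{t>0\}$ is the union of the cap $\{t>T\}$, the band $(0,T)\times I$, and the two sets
\[
S_+=\big((0,T)\times(\phi_0,\sigma)\big)\setminus C,\qquad S_-=\big((0,T)\times(-\sigma,\phi_0)\big)\setminus C.
\]
In \eqref{eq:band}, \eqref{eq:side} and the final sum below, all functions on the right are evaluated at $t=T$.

On the band, $Q$ splits into the contributions of $m$ and of $G-m$. To $m$ we apply \eqref{eq:ric} with $k=b+1/R$; the term at $t=0$ vanishes because $m=O(t)$. Wirtinger's inequality gives $\int_IG_\phi^2\ge\frac14\int_I(G-m)^2$, so to $G-m$ we may apply \eqref{eq:ric} with $k=-t/2$ and $j=1/2$. This yields
\begin{equation}\label{eq:band}
Q(G;(0,T)\times I)\ge\Theta\Big(b+\frac1R\Big)m^2-\frac T2\int_I(G-m)^2d\phi.
\end{equation}

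On $S_+$ let $z=x\cdot x_+$, which is nonnegative by \eqref{eq:angle}, and set
\[
Z=\frac87\,\frac{\n z}{1+2z}.
\]
Then $\dvg Z+|Z|^2+\frac34=\cP[b](z)\le0$, and hence $\dvg(G^2Z)\le|\n G|^2-\frac34G^2$. We examine the outward flux of $Z$ on the three parts of $\p S_+$.
\begin{itemize}
\item On $\p C$, the outer normal of $S_+$ is $-\nu$ for some $\nu\in\cN$. As $-\nu\cdot\n z=-\nu\cdot x_+\ge0$, the flux is nonnegative.
\item The meridian $\{\phi=\sigma\}$ passes through $x_+$, so the flux across it is zero.
\item On $\{t=T\}$ the flux is $-\frac87\frac{Tz}{1+2z}\,d\phi$. This is at least $-\beta(T)\,d\phi$, since $z\le\xi$.
\end{itemize}
The same argument applies to $S_-$ with $x_-$. By the divergence theorem,
\begin{equation}\label{eq:side}
Q(G;S_+\cup S_-)\ge-\beta\int_{I'}G^2d\phi.
\end{equation}

Let $g$ be the mean of $G(T,\cdot)$ over $I'$, and let $M=\frac{\Theta w}{2\pi}(m-g)^2$. Then
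\[
\int_0^{2\pi}(G-c)^2=\int_I(G-m)^2+\int_{I'}(G-g)^2+M,\qquad 2\pi c^2=\Theta m^2+wg^2-M.
\]
Add \eqref{eq:cap}, \eqref{eq:band} and \eqref{eq:side}. Since $\Lambda\ge5/8\ge\max\{T/2,\beta\}$, we obtain
\[
Q(G;D\cap\{t>0\})>\frac{\Theta m^2}R+(\Lambda+b)M-(\beta+b)wg^2.
\]
The Cauchy--Schwarz inequality, applied to $g=m+(g-m)$, gives
\[
wg^2\le\Big(\frac w\Theta R+\frac{2\pi}{\Theta(\Lambda+b)}\Big)\Big(\frac{\Theta m^2}R+(\Lambda+b)M\Big).
\]
Here $w/\Theta<3/7$ and $2\pi/\Theta<10/7$. By \eqref{eq:num}, $Q(G;D\cap\{t>0\})>0$.
\end{proof}

\section{Translating Part of a Cone}\label{sec:trans}

In this section $(K,u)$ is a global minimizer in $\R^3$ which is not flat, and $U$ is as in Lemma \ref{lem:one}. We write $V=1_U\n u$. The following stability inequality needs no regularity of $K$.

\begin{lemma}\label{lem:stab}
For all $\zeta\in C_c^\infty(\R^3)$ and $\omega\in C_c^\infty(\R^3;\R^3)$,
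\[
\int_{U_0}|\n\omega|^2\le\mu_1\int_K|\n\zeta|^2d\cH^2+\int_{\R^3}(\dvg\omega-V\cdot\n\zeta)^2+|\curl\omega+V\times\n\zeta|^2.
\]
\end{lemma}

\begin{proof}
Fix $i\in\{1,2,3\}$ and let $\psi_t(x)=x+t\zeta(x)e_i$. For small $t$, the pair $(\psi_t(K),(u+t\omega_i1_U)\circ\psi_t^{-1})$ is a competitor. With $q=\n u+t\n\omega_i$, its Dirichlet integrand, pulled back to $U$, is
\[
|q|^2(1+t\p_i\zeta)-2t\,q_i\,q\cdot\n\zeta+\frac{t^2q_i^2|\n\zeta|^2}{1+t\p_i\zeta}.
\]
The coefficient of $t^2$ in this expression is
\[
|\n\omega_i|^2+2\p_i\zeta\,V\cdot\n\omega_i-2V_i\,\n\zeta\cdot\n\omega_i-2\p_i\omega_i\,V\cdot\n\zeta+V_i^2|\n\zeta|^2.
\]
If $\nu$ is a unit normal to $K$ and $\n^K$ is the tangential gradient, then the tangential Jacobian of $\psi_t$ is
\[
\big((1+te_i\cdot\n^K\zeta)^2+t^2\nu_i^2|\n^K\zeta|^2\big)^{1/2}.
\]
Its coefficient of $t^2$ is $\frac12\nu_i^2|\n^K\zeta|^2$. By minimality, the coefficient of $t^2$ in the total energy is nonnegative. Summing over $i$ and using $\theta_1\le1$, we find
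\begin{align*}
0\le{}&\mu_1\int_K|\n\zeta|^2d\cH^2+\int_U|\n\omega|^2\\
&+\int_{\R^3}2(V\times\n\zeta)\cdot\curl\omega-2(V\cdot\n\zeta)\dvg\omega+|V|^2|\n\zeta|^2.
\end{align*}
The lemma now follows from $|V|^2|\n\zeta|^2=(V\cdot\n\zeta)^2+|V\times\n\zeta|^2$ and
\[
\int_U|\n\omega|^2+\int_{U_0}|\n\omega|^2=\int_{\R^3}(\dvg\omega)^2+|\curl\omega|^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:conn}
If $K$ is a cone, then $\Sp\setminus U$ is connected.
\end{proposition}

\begin{proof}
The set $U$ is also a cone. Suppose that $\Sp\setminus U$ is the disjoint union of nonempty compact sets $E_1$ and $E_2$. Let $\chi$ be smooth and homogeneous of degree zero on $\R^3\setminus\{0\}$, with $\chi=1$ near $E_1$ and $\chi=0$ near $E_2$. Set
\[
f=V\cdot\n\chi,\qquad Y=V\times\n\chi.
\]
On the support of $\n\chi$ we have $x\in U$ and $d(x,K)\ge c|x|$. So $f$ and $Y$ are smooth away from the origin, and they are $O(|x|^{-3/2})$ by \eqref{eq:grad}. We have $\dvg Y=0$ away from the origin, and the bound on $Y$ shows that this also holds across the origin. The field
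\[
W(x)=\frac1{4\pi}\int\frac{(x-y)f(y)+(x-y)\times Y(y)}{|x-y|^3}\,dy
\]
is therefore smooth on $\R^3\setminus\{0\}$ and satisfies
\[
\dvg W=f,\qquad\curl W=-Y,\qquad|W(x)|\le C|x|^{-1/2}.
\]

Let $\eta$ be a cutoff function supported in $\{L^{-2}<|x|<L^2\}$, equal to $1$ on $\{L^{-1}<|x|<L\}$, with $|\n\eta|\le C/(|x|\log L)$. Apply Lemma \ref{lem:stab} with $\zeta=\chi\eta$ and $\omega=\eta W$. The terms containing $\n\chi$ disappear: we have $\n\zeta=\chi\n\eta$ on $K$, and
\[
\dvg\omega-V\cdot\n\zeta=\n\eta\cdot(W-\chi V),\qquad \curl\omega+V\times\n\zeta=\n\eta\times(W-\chi V).
\]
Summing \eqref{eq:bounds} over dyadic annuli gives
\[
\int_{U_0\cap\{L^{-1}<|x|<L\}}|\n W|^2\le C\int_K|\n\eta|^2d\cH^2+C\int|\n\eta|^2\Big(\frac1{|x|}+|V|^2\Big)\le\frac C{\log L}.
\]
Letting $L\to\infty$, we see that $W$ is locally constant in $U_0$.

The field $W-\chi V$ has zero divergence and curl in $U$. Take a point of $K\cap E_2$, and a small ball $B$ around it on which $\chi=0$. In $B$ the field equals $W$, and again has zero divergence and curl. By Lemma \ref{lem:one}, $B$ meets both $U$ and $U_0$. Thus $W-\chi V$ is harmonic on the connected set $U\cup B$ and constant on an open subset of it. It is therefore constant on $U$.

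The same argument at a point of $K\cap E_1$ shows that $W+(1-\chi)V$ is constant on $U$. Subtracting, $\n u$ is constant on $U$, and so it is zero by \eqref{eq:bounds}. This contradicts Lemma \ref{lem:one}.
\end{proof}

\section{Flatness of Cones}\label{sec:flat}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Suppose that $(K,u)$ is not flat. Set $D=U\cap\Sp$, $C=\Sp\setminus D$ and $\gamma=K\cap\Sp=\bar D\cap C$. The set $D$ is connected because $U$ is, and $C$ is connected by Proposition \ref{prop:conn}. Two closed connected sets which cover the sphere have connected intersection, so $\gamma$ is connected. By \eqref{eq:bounds}, it is not a single point.

We claim that every $y\in\gamma$ is a smooth point of $K$. Let $K_\infty$ be a limit of $(K-y)/s_k$ with $s_k\to0$, as in Proposition \ref{prop:CK}(1). Since $K$ is a cone, $K_\infty=K'\times\R y$ for some $K'\subset y^\perp$. By Lemma \ref{lem:reduce}, $K'$ is the singular set of a planar global minimizer. For each $L$ and all large $k$, the set $(\gamma-y)/s_k$ contains a continuum in $\bar B_L$ joining $0$ to $\p B_L$. The same is then true of $K'$, so the component of $0$ in $K'$ is unbounded. By Proposition \ref{prop:CK}(5), $K_\infty$ is flat. Thus $K$ is close to a plane in a small ball around $y$, and Proposition \ref{prop:flat} proves the claim.

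By Lemma \ref{lem:one}, $\gamma$ is a smooth simple closed curve, and the interior of $C$ lies in $U_0$. The mean curvature of the cone along $\gamma$ is the geodesic curvature of $\gamma=\p C$, which is therefore nonnegative by Proposition \ref{prop:CK}(4). It follows that $C$ is convex. Indeed, a shortest path in $C$ between interior points does not touch the boundary. It is then an arc of a great circle, and its length is at most $\pi$ because longer arcs can be shortened.

Let $G_j$ be the Neumann eigenfunctions of $D$, with eigenvalues $\alpha_j(\alpha_j+1)$, where $0=\alpha_0<\alpha_1\le\cdots$. Since $u$ has finite energy near the origin, separation of variables gives
\[
u(x)=\sum_jc_j|x|^{\alpha_j}G_j(x/|x|),\qquad \int_{B_r\cap U}|\n u|^2=\sum_j\alpha_jc_j^2\,r^{2\alpha_j+1}.
\]
By Theorem \ref{thm:eig}, $\alpha_1>1/2$. The energy is $O(r^2)$ as $r\to\infty$, so $c_j=0$ for all $j\ge1$. Then $u$ is constant, which contradicts Lemma \ref{lem:one}. Hence $K$ is flat, and a flat cone is a plane.
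\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
If the theorem fails, there are counterexamples $u_k,r_k,\Gamma_k$ with $\varepsilon_k\to0$. Set $s_k=\sqrt{\varepsilon_k}\,r_k$. In the ball of radius $1/\sqrt{\varepsilon_k}$, the sets $K_k/s_k$ and $\Gamma_k$ are within $\sqrt{\varepsilon_k}$ of each other. By Proposition \ref{prop:CK}(1), a subsequence of $K_k/s_k$ converges to the set $K$ of a global minimizer. After a rotation, $K=K'\times\R^{n-3}$ for a cone $K'\subset\R^3$. By Lemma \ref{lem:reduce} and Theorem \ref{thm:cone}, $K$ is a hyperplane. For large $k$, Proposition \ref{prop:flat} then applies to $u_k$ in $B_{s_k}$. So $0$ is a smooth point of $K_k$, a contradiction.
\end{proof}

\section{Failure of Convexity in the Plane}\label{sec:plane}

After a dilation we may assume that $h=1$ and $C_0=1/4$. We first treat polygons. A convex insulator cannot bend fast enough to cover a sharp vertex, so its boundary must run into the vertex at some angle. A conservation law, of the type of Rice's integral in fracture mechanics, shows that this angle is too large for convexity.

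\begin{proposition}\label{prop:poly}
Let $\Omega$ be a convex polygon with a vertex of angle $\vartheta$, where $\sin(\vartheta/2)\le1/4$. Suppose that both sides at this vertex have length at least $L=700$. Then no minimizer has $A$ convex.
\end{proposition}

\begin{proof}
Suppose that $A$ is convex, and let $\Sigma=\p A\setminus\bar\Omega$. At each point of $\Sigma$ the blow-up of $K$ is a union of two rays. By Propositions \ref{prop:CK}(5) and \ref{prop:flat}, $\Sigma$ is $C^\infty$. Let $\kappa\ge0$ be its curvature, $\nu$ the outer normal, and $s$ the arclength. The first variations of \eqref{eq:F} with respect to $u$ and $\Sigma$ give $u_\nu+u=0$ and $|\n u|^2+2uu_\nu+\kappa u^2+\frac14=0$ on $\Sigma$. Hence $\kappa u^2=u^2-u_s^2-\frac14$. As $u\le1$, this implies
\begin{equation}\label{eq:EL}
u\ge\tfrac12,\qquad\kappa\le\tfrac34,\qquad|u_s|\le\tfrac{\sqrt3}2\qquad\text{on }\Sigma.
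\end{equation}

\emph{Step 1: if $\Omega\subset\{y<0\}$ in some coordinates, then $A\subset\{y<1\}$.} Suppose that $H=\sup_Ay>0$. The function $l=1-y/(1+H)$ satisfies $l\ge1$ on $\Omega$ and $l_\nu+l\ge0$ on $\p A$. By the maximum principle, $u\le l$. At a highest point of $\bar A$ this gives $\frac12\le\frac1{1+H}$, so $H\le1$.

\emph{Step 2: the vertex lies on $\p A$.} Place the vertex at $0$. The outer normals to $\Omega$ there are parametrized by angles $|\theta|\le a=(\pi-\vartheta)/2$. Let $p(\theta)$ be the support function of $A$. By Step 1, $p(\pm a)\le1$. If $0\in A$, then $p>0$, so the points of $\p A$ with these normals belong to $\Sigma$. By \eqref{eq:EL}, $p''+p\ge4/3$ on $(-a,a)$ in the sense of measures. Integrating against $\sin(a-|\theta|)$ gives
\[
2>p(a)+p(-a)-2p(0)\cos a\ge\tfrac83\big(1-\sin(\vartheta/2)\big)\ge2,
\]
which is absurd.

\emph{Step 3: a conservation law.} The tangent cone of $A$ at $0$ has opening at most $\pi$. So it extends beyond one of the two sides of $\Omega$ by an angle $\gamma<\pi/2$. Choose coordinates in which this side contains $[0,L]\times\{0\}$ and $\Omega\subset\{y<0\}$. In the half strip $S=(0,L)\times(0,\infty)$ we have $A=\{0<y<f(x)\}$, where $f$ is concave, $0\le f\le1$, $f(0)=0$ and $f'(0)=\tan\gamma$.

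Replace $u$ in $S$ by $(1-y/2)1_{\{y<1\}}$. This profile has energy $3/4$ per unit length, and the jumps it creates on $\{0,L\}\times(0,1)$ cost at most $4$. If $f\equiv0$, the bare side costs $L>\frac34L+4$, contrary to minimality. So $f>0$ on $(0,L)$, $\gamma>0$, and
\begin{equation}\label{eq:strip}
\int_0^L\Big(\int_0^{f}\big(|\n u|^2+\tfrac14\big)dy+u(x,f)^2\sqrt{1+f'^2}\Big)dx\le\tfrac34L+4.
\end{equation}
Now deform $S$ by $(x,y)\mapsto(x+t\eta(x),y)$, with $\eta\in C_c^\infty(0,L)$, leaving $u$ unchanged outside $S$. This is admissible because $u=1$ on the bottom of $S$. The first variation shows that
\[
J=\int_0^{f}\big(u_y^2-u_x^2+\tfrac14\big)dy+\frac{u(x,f)^2}{\sqrt{1+f'^2}}
\]
does not depend on $x$. It is bounded by the integrand in \eqref{eq:strip}, so
\begin{equation}\label{eq:J}
J\le\frac34+\frac4{700}<\frac2{\sqrt7}.
\end{equation}

\emph{Step 4: the angle at the vertex.} The function $v=1-u\ge0$ is harmonic in $A\cap S$, vanishes on $\{y=0\}$, and satisfies $v_\nu+v=1$ on the graph of $f$. There $\nu=(-\sin\alpha,\cos\alpha)$, where $\alpha\nearrow\gamma$ as $x\to0$. We work in $A\cap S\cap\{x<x_0\}$ with $x_0$ small.

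For large $M$, the maximum principle gives $v\le My$. Caccioppoli's inequality then gives $\int_{A\cap S\cap\{x<r\}}|\n v|^2=O(r^2)$. Averaging $J$ over $0<x<r$ and letting $r\to0$, we obtain $J=\cos\gamma$.

Next, fix $0<\lambda<1/\cos\gamma$ and $1<q<\pi/(2\gamma)$. In polar coordinates, let
\[
w=\lambda y-M'r^q\sin q\theta.
\]
On the graph, $\p_\nu(r^q\sin q\theta)=qr^{q-1}\cos((q-1)\theta+\alpha)>0$. So $w_\nu+w\le\lambda(\cos\alpha+y)\le1$ there, if $x_0$ is small enough. For large $M'$ we also have $w\le0$ on $\{x=x_0\}$. By the maximum principle, $v\ge w$. At arclength $s$ from $0$ along the graph, this and \eqref{eq:EL} give
\[
\lambda s\sin\gamma-o(s)\le v\le\tfrac{\sqrt3}2s.
\]
Letting $s\to0$ and then $\lambda\to1/\cos\gamma$, we find $\tan\gamma\le\sqrt3/2$. Thus $J=\cos\gamma\ge2/\sqrt7$, which contradicts \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
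Let $\Omega$ be as in Proposition \ref{prop:poly}, and let $\Omega_j\to\Omega$ be smooth and uniformly convex. Suppose that each $\Omega_j$ has a minimizer $u_j$ with $A_j$ convex. Dilating a minimizer for $\Omega$ about an interior point shows that $\limsup F(u_j)$ is at most the minimal energy for $\Omega$.

The sets $A_j$ contain a fixed disk and have bounded area, so they have bounded diameter and perimeter. Along a subsequence they converge to an open convex set $A$, and $u_j\to u$ in $L^1$. Here $u\in H^1(A)$, $u=1$ on $\Omega$, and $u=0$ outside $A$. The functional $F$ is lower semicontinuous along bounded sequences whose energies and jump set measures are bounded \cite[Proposition 2.2]{CK}. Hence $u$ is a minimizer for $\Omega$. It takes values in $\{0\}\cup[\delta,1]$ and $A$ is connected, so $u\ge\delta$ on $A$. The insulator of $u$ is therefore the convex set $A$, contrary to Proposition \ref{prop:poly}.
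\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} D. Bucur and S. Luckhaus, Monotonicity formula and regularity for general free discontinuity problems, \emph{Arch. Ration. Mech. Anal.} 211 (2014), 489--511.
\bibitem{BNNT} D. Bucur, M. Nahon, C. Nitsch and C. Trombetti, Shape optimization of a thermal insulation problem, arXiv:2112.07300.
\bibitem{CJK} L. A. Caffarelli, D. Jerison and C. E. Kenig, Global energy minimizers for free boundary problems and full regularity in three dimensions, \emph{Contemp. Math.} 350 (2004), 83--97.
\bibitem{CK} L. A. Caffarelli and D. Kriventsov, A free boundary problem related to thermal insulation, \emph{Comm. Partial Differential Equations} 41 (2016), 1149--1182; arXiv:1511.05934.
\bibitem{D} F. Deangelis, Solution of the Mumford--Shah conjecture, arXiv:2609.26732.
\bibitem{HS} A. Henrot and H. Shahgholian, Existence of classical solutions to a free boundary problem for the $p$-Laplace operator: (I) the exterior convex case, \emph{J. Reine Angew. Math.} 521 (2000), 85--97.
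\bibitem{K} D. Kriventsov, A free boundary problem related to thermal insulation: flat implies smooth, \emph{Calc. Var. Partial Differential Equations} 58 (2019); arXiv:1511.05949.
\bibitem{LM} C. Labourie and E. Milakis, Higher integrability of the gradient for the thermal insulation problem, arXiv:2101.09692.
\bibitem{L1} A. Lemenant, On the homogeneity of global minimizers for the Mumford--Shah functional when $K$ is a smooth cone, arXiv:0809.4174.
\bibitem{L2} A. Lemenant, A rigidity result for global Mumford--Shah minimizers in dimension three, arXiv:1403.3642.
\bibitem{O} OpenAI, Interior regularity of planar Mumford--Shah minimizers, preprint, 2026, github.com/openai/math.
\bibitem{SV} O. Savin and E. Valdinoci, Regularity of nonlocal minimal cones in dimension 2, \emph{Calc. Var. Partial Differential Equations} 48 (2013), 33--39.
\end{thebibliography}

\end{document}
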